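\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Lagrangian Cobordism Functors by Changing the Liouville Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
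We give a short proof of W.~Li's theorem that an exact Lagrangian cobordism
between Legendrians in the boundary of a Weinstein manifold induces a functor
on compact microsheaves, with a fully faithful adjoint on proper microsheaves,
compatibly with concatenation. We obtain the adjoint by restricting an
equivalence between the categories of all conic microsheaves for two Liouville
forms. The proof does not use the antimicrolocalization theorem, gapped
specialization, or a base change formula for nearby cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Let $(X,\lambda)$ be a Liouville manifold of finite type, with skeleton $\fc_X$
and ideal contact boundary $(\partial_\infty X,\ker\alpha)$. The Liouville flow
identifies $X\setminus\fc_X$ with the symplectization
$(\partial_\infty X\times\R_r,e^r\alpha)$.

\begin{definition}
Let $\Lambda_\pm\subset\partial_\infty X$ be closed Legendrian submanifolds. An
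\emph{exact Lagrangian cobordism} from $\Lambda_-$ to $\Lambda_+$ is a properly
embedded Lagrangian $L\subset\partial_\infty X\times\R$, equal to
$\Lambda_\pm\times\R$ for $\pm r\gg0$, such that $\lambda|_L$ has a primitive
which is constant on each of these two ends. Stacking $L_1$ on top of $L_0$
gives the \emph{concatenation} $L_0\cup L_1$.
\end{definition}

To a Legendrian $\Lambda$ one attaches its relative skeleton and the category
of microsheaves on it,
\[
\fc_{X,\Lambda}=\fc_X\cup(\Lambda\times\R),\qquad
\cC(\Lambda)=\mu Sh_{\fc_{X,\Lambda}}(\fc_{X,\Lambda}).
\]
For stably polarized Weinstein $X$, the compact objects of $\cC(\Lambda)$ model
the partially wrapped Fukaya category \cite{GPS}. Symplectic field theory
predicts that such invariants are functorial under cobordisms, and Li
\cite{Li1} established this functoriality within sheaf theory. The purpose of
this paper is to give a simpler proof.

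\subsection{Main Results}
Superscripts $c$ and $b$ denote compact and proper objects, and $\otimes$
denotes a pushout of small categories along left adjoints of restrictions.

\begin{theorem}[Li {\cite[Theorem 1.1]{Li1}}]\label{main}
Let $L$ be an exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ in the
symplectization of $\partial_\infty X$, where $X$ is Weinstein with subanalytic
skeleton. Then $L$ determines adjoint functors
\begin{align*}
\Phi_L^*&:\ \cC^c(\Lambda_+)\longrightarrow
 \cC^c(\Lambda_-)\otimes_{Loc^c(\Lambda_-)}Loc^c(L),\\
\Phi_L&:\ \cC^b(\Lambda_-)\times_{Loc^b(\Lambda_-)}Loc^b(L)
 \longrightarrow\cC^b(\Lambda_+),
\end{align*}
and $\Phi_L$ is fully faithful. For a concatenation,
\[
\Phi^*_{L_0\cup L_1}\simeq(\Phi^*_{L_0}\otimes\id_{Loc^c(L_1)})\circ\Phi^*_{L_1},
\qquad
\Phi_{L_0\cup L_1}\simeq\Phi_{L_1}\circ(\Phi_{L_0}\times\id_{Loc^b(L_1)}).
\]
For $X=T^*M$ the same holds with $Sh_\Lambda(M)$ in place of $\cC(\Lambda)$.
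\end{theorem}

We derive this from a statement in which no Lagrangian appears. For
$f\in C_c^\infty(X)$, let $\cM(f)$ be the category of all microsheaves on
$(X\times\R_t,dt-\lambda)$ supported in the hypersurface $\{t=f\}$. These are
the conic microsheaves for the Liouville form $\lambda-df$.

\begin{theorem}\label{change}
For every Liouville manifold $X$ of finite type there are equivalences
$\Pi_{f',f}:\cM(f)\to\cM(f')$ such that
$\Pi_{f'',f'}\circ\Pi_{f',f}\simeq\Pi_{f'',f}$.
\end{theorem}

The reason is that the Liouville flows of $\lambda$ and $\lambda-df$ differ at
time $u$ by an isotopy whose Hamiltonian is $O(e^{-u})$. Such an isotopy has an
invertible limit on sheaves, even if it does not converge pointwise. The limit
also acts on microsheaves, because in positive codimension the microsheaves
along a compact set are just a quotient of a category of sheaves
(Proposition \ref{represent}).

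If $f$ extends the primitive of $L$, the source of $\Phi_L$ is a full
subcategory of $\cM(f)$, and we define $\Phi_L$ by restricting $\Pi_{0,f}$.
Full faithfulness is then automatic. The concatenation formula comes from
$\Pi_{0,f_0+f_1}\simeq\Pi_{0,f_1}\circ\Pi_{f_1,f_0+f_1}$.

\subsection{Relations with Other Works}

\subsubsection{Earlier proofs}
The proof in \cite{Li1} rests on two theorems of Nadler--Shende \cite{NS}:
antimicrolocalization for Legendrians with boundary, and full faithfulness of
gapped nearby cycles. For concatenation it adds a base change theorem for
nearby cycles in two parameters. The sequel \cite{Li2} gives a second
description of the functor in $1$-jet bundles. Li--Nadler--Shende \cite{LNS}
prove a general composition theorem by extending the gapped criterion to
families. We use none of these theorems. We construct the functors anew, and do
not compare them with those of \cite{Li1}.

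For compactly supported microsheaves and sufficiently isotropic skeleta,
independence of the Liouville form is known by work of Nadler--Shende and Li;
see \cite[Theorem 1.3]{NS} and its footnote. There it is deduced from gapped
specialization. We take from \cite{NS} the idea of studying a family of forms
on $X\times T^*\R$.

\subsubsection{Doubling}
Proposition \ref{represent} is a variant of Guillermou's doubling \cite{Gui}.
We write the double as the fibre of a continuation map, as Kuo--Li do
\cite{KL}, and we let its width tend to zero, in the spirit of \cite{KSIW}. Our
modification is to push the second sheet off the contact manifold in a normal
direction. This removes the need for constructibility, for bounds on Reeb
chords, and for any computation of $\mu hom$.

\subsubsection{Limits of isotopies}
Hofer limits of Hamiltonian diffeomorphisms act invertibly on sheaves, by
Asano--Ike \cite[Proposition 5.12]{AI}; see also Guillermou--Viterbo \cite{GV}.
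We include a direct proof of the case we need. The use of conformally
symplectic maps as contractions of a completed space appears in \cite{AHV}.

\subsection{Organization of the Paper}
Section \ref{prelim} states the foundational results that we quote. Sections
\ref{sec:represent}--\ref{sec:change} prove Theorem \ref{change}, and Sections
\ref{sec:functor}--\ref{sec:concat} deduce Theorem \ref{main}.

\subsection{Conventions}
We keep the standing conventions of \cite{Li1}. Categories are pretriangulated
dg categories over a coefficient ring $\Bbbk$, and complexes may be unbounded
(see \cite{RS}). The manifolds $X$, $L$, $\Lambda_\pm$ carry compatible Maslov
data. Relative skeleta are understood to be subanalytic; we use this only to
obtain left adjoints and to discuss compact and proper objects. Auxiliary
manifolds over $X$ carry the pulled back Maslov data. The Hamiltonian of a
contact isotopy is the value of the contact form on its velocity.

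\section{Preliminaries in Sheaf Theory}\label{prelim}

\subsection{Microsheaves}
Let $N$ be a manifold, $\Omega\subset T^{*,\infty}N$ an open set, and $K$ a
closed subset of $\Omega$. The sheaves with $SS^\infty(\sF)\cap\Omega\subset K$
form a subcategory $Sh_{K\cup\Omega^c}(N)$ which is closed under limits and
colimits \cite[Proposition 3.4]{GV}. The sheaf of categories $\mu Sh_K$ is the
sheafification of
\begin{equation}\label{presheaf}
\Omega\longmapsto Sh_{K\cup\Omega^c}(N)/Sh_{\Omega^c}(N),
\end{equation}
taken among categories and exact functors. We write $m$ for the functor from
sheaves to microsheaves.

If $\cS$ is a sheaf of categories and $Z$ is compact, $\cS(Z)$ denotes the
sections of $\cS|_Z$. This is the colimit of the sections over open
neighbourhoods of $Z$, and it commutes with filtered colimits in $\cS$
\cite[Sections 7.1.5 and 7.3.4]{HTT}.

The next statement records how microsheaves are defined on other contact
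manifolds.

\begin{theorem}[{\cite{She}, \cite[Theorem 1.1]{NS}}]\label{musheaf}
A contact manifold $V$ with Maslov data carries a sheaf of categories $\mu Sh$,
with full subsheaves $\mu Sh_K$ of objects supported in closed subsets $K$. It
is natural under local contactomorphisms respecting the Maslov data, and its
construction has the following properties.
\begin{enumerate}
\item Suppose that a neighbourhood of $V$ in $V\times T^*\R^k$ is identified
with an open subset of $T^{*,\infty}N$, and that $V\to N$ is a homotopy
equivalence. Then $\mu Sh_K\simeq\mu Sh_{K\times\R^k}|_V$. The right side is
formed from sheaves on $N$ twisted by a map $N\to B\mathrm{Pic}(\Bbbk)$ which
records the Maslov data.
\item Let $p:P\to V$ be a trivial bundle with fibre open in $\R^d$, or a
principal bundle with compact group. View $P$ as the zero section of its
fibrewise cotangent bundle, which is a contact manifold near $P$. Then
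$\mu Sh_{p^{-1}K}|_P\simeq p^{-1}\mu Sh_K$.
\end{enumerate}
\end{theorem}

For the twist in (1) see \cite[Sections 2--3]{CKNS}. Property (2) is the global
form of \cite[Proposition 6.6.2]{KS}; see also \cite[Section 4]{NS2}. From now
on $Sh(N)$ may denote twisted sheaves. Locally these are ordinary sheaves, so
local statements apply unchanged.

Call a closed set $K$ \emph{tame} if it is locally contactomorphic to a
subanalytic Legendrian.

\begin{theorem}[{\cite[Section 3]{Nad}, \cite[Theorem 11.5]{Gui}}]\label{tame}
If $K$ is tame, $\mu Sh_K$ takes values in compactly generated categories. Its
restriction functors and the functors
$m:Sh_{K\cup\Omega^c}(N)\to\mu Sh_K(\Omega)$ preserve limits and colimits. So do
the microstalks at smooth points, and together they detect isomorphisms. If $K$
is a smooth Legendrian with compatible Maslov data, then $\mu Sh_K\simeq Loc_K$.
\end{theorem}

An object $A$ is \emph{proper} if $Hom(A',A)$ is perfect for every compact
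object $A'$.

\subsection{Functors for Hamiltonian Isotopies}
Let $D\subset\R^d$ be an open box containing $0$. Let $(\psi_a)_{a\in D}$ be a
smooth family of contactomorphisms of $T^{*,\infty}N$, supported in one compact
set, with $\psi_0=\id$. View its Hamiltonians $H_1,\dots,H_d$ as homogeneous
functions on $T^*N$.

\begin{theorem}[{\cite[Theorem 3.7, Remark 3.9, Proposition 3.12]{GKS}}]\label{gks}
Every sheaf $\sF$ on $N=N\times\{0\}$ extends uniquely to a sheaf $\sE$ on
$N\times D$ such that the coefficient of $da_i$ equals $-H_i$ on $SS(\sE)$. The
functors $\sF\mapsto\psi_a\sF:=\sE|_{N\times\{a\}}$ are autoequivalences given
by kernels. Away from the zero section, $SS(\sE)$ is the movie of $SS(\sF)$,
and $SS^\infty(\psi_a\sF)=\psi_aSS^\infty(\sF)$.
\end{theorem}

This holds for twisted sheaves as well. Indeed, for $a$ near $a_0$ the kernel
of $\psi_a\psi_{a_0}^{-1}$ and its inverse are supported near the diagonal,
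where the two pullbacks of the twist are identified. This gives existence and
uniqueness locally on $D$, hence on all of $D$. By uniqueness, the construction
respects composition of families and changes of parameters.

Suppose that the coefficients of all $da_i$ are nonpositive on $SS(\sE)$, as
happens when all $H_i\ge0$. Let $q$ be the projection to $N$. For $a\le b$ in
the product order, the restriction $q_*(\sE|_{N\times[a,b]})\to\psi_a\sF$ is an
isomorphism, by \cite[Proposition 5.2.3]{KS} in each variable. Thus
$\psi_a\sF\simeq q_*(\sE|_{N\times D_{\ge a}})$ is a functor of $a$ in the
poset $D$, compatibly with monotone changes of parameters. Its arrows are the
\emph{continuation maps} \cite{GKS,Kuo}. For $d=1$, proper base change gives
\begin{equation}\label{continuity}
\colim_{a\to0^-}\psi_a\sF\simeq\colim_{a\to0^-}q_*(\sE|_{N\times[a,0]})\simeq\sF.
\end{equation}

\section{Proof of the Main Results}

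\subsection{Representing microsheaves by sheaves}\label{sec:represent}
In this subsection and the next, $(Y,\lambda)$ is an exact symplectic manifold
with Maslov data, and $TY$ is stably trivial as a complex bundle. Put
$V=Y\times S^1$, with contact form $dt-\lambda$.

The graph of $\lambda$ embeds $Y$ in $T^*Y$, hence in $T^*N_0$ for
$N_0=Y\times\R^j$, and the tautological form pulls back to $\lambda$. For large
$j$ the symplectic normal bundle is trivial, of rank $2k>0$. So a tubular
neighbourhood of $Y$ in $Y\times T^*\R^k$ embeds symplectically as an open
subset of $T^*N_0$. The two primitives agree on $Y$, so they differ by an exact
form. The embedding therefore lifts to an open embedding of a neighbourhood of
$V$ in $(V\times T^*\R^k,dt-\lambda-\eta\,dy)$ into
\[
T^*N_0\times S^1\subset T^{*,\infty}N,\qquad N=N_0\times S^1,
\]
which preserves the contact forms and commutes with translation in $t$. We are
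in the situation of Theorem \ref{musheaf}(1). Note that the projection
$\pi:T^{*,\infty}N\to N$ \emph{restricts to an embedding of $V$}. Write
$\widehat V=\{\eta=0\}$ for the thickening of $V$.

For compact $Z\subset V$, define
\[
\cQ(Z)=\{\sF\mid SS^\infty(\sF)\subset\widehat V\text{ near }Z\}\big/
       \{\sF\mid SS^\infty(\sF)\cap Z=\varnothing\}.
\]

\begin{proposition}\label{represent}
The functor $m:\cQ(Z)\to\mu Sh_{\widehat V}(Z)$ is an equivalence. In other
words, $\cQ(Z)$ is the category of all microsheaves on $V$ along $Z$.
\end{proposition}

\begin{proof}
Fix a metric. For each $n$ choose a Hamiltonian $H_n\ge0$ which is compactly
supported within distance $1/n$ of $Z$ and equals $1+y_1$ near $Z$. Near $Z$
its flow $\theta_n^u$ adds $u$ to $\eta_1$. Choose $\epsilon_n>0$ so small that
$\theta_n^u$ moves points by less than $1/n$ for $|u|<2\epsilon_n$, and that
$\theta_n^{-\epsilon_n}(Z)\cap\widehat V=\varnothing$. Using the continuation
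map, set
\[
W_n\sF=\mathrm{fib}(\sF\to\theta_n^{\epsilon_n}\sF).
\]
For $z\in Z$ we make two observations.
\begin{enumerate}
\item[(a)] If $z\notin SS^\infty(\sF)$, then $\pi(z)$ has a neighbourhood $U$
on which $W_n\sF$ vanishes for all large $n$.
\item[(b)] If $SS^\infty(\sF)\subset\widehat V$ near $z$, then $z$ has a
neighbourhood in $Z$ along which $W_n\sF\to\sF$ is a microlocal isomorphism for
all large $n$.
\end{enumerate}
For (a), use that $\pi|_Z$ is an embedding to choose a relatively compact $U$
with $Z\cap\pi^{-1}(\overline U)$ disjoint from $SS^\infty(\sF)$. By
compactness, for large $n$ and $|u|<2\epsilon_n$ the set
$\theta_n^uSS^\infty(\sF)$ misses the support of $H_n$ over $U$. The singular
support of the family $\theta_n^u\sF$ then has no $du$ component over $U$, so
the family is constant there \cite[Proposition 5.4.5]{KS}. For (b), take
$z'\in Z$ near $z$ and $n$ large. Then $\theta_n^{-\epsilon_n}(z')$ is near $z$
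and outside $\widehat V$, so $z'\notin SS^\infty(\theta_n^{\epsilon_n}\sF)$.

Now we sheafify. For a sheaf of categories $\cS$ on $Z$, let
$\cS^\infty=\colim_{n_0}\prod_{n\ge n_0}\cS$. Since $Z$ is compact,
$\cS^\infty(Z)$ is the category of sequences in $\cS(Z)$ defined for large $n$.
Take $\cS$ to be the restriction of $U\mapsto Sh(U)$ to $\pi(Z)\cong Z$. By (a),
the functor
\[
Sh_{\widehat V\cup\Omega^c}(N)\longrightarrow\cS^\infty(\Omega\cap Z),\qquad
\sF\longmapsto(W_n\sF)_n,
\]
kills $Sh_{\Omega^c}(N)$. It thus defines a map from the presheaf
\eqref{presheaf} to a sheaf, and so induces
\[
w=(w_n)_n:\ \mu Sh_{\widehat V}|_Z\longrightarrow\cS^\infty,\qquad
w(m\sF)=(W_n\sF)_n.
\]
Consider the two maps $A\mapsto(mw_nA)_n$ and $A\mapsto(A)_n$ from
$\mu Sh_{\widehat V}|_Z$ to $(\mu Sh_{T^{*,\infty}N}|_Z)^\infty$. By (b), the
arrows $W_n\sF\to\sF$ identify them on the presheaf. By the universal property
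of sheafification, they are isomorphic.

Let $A\in\mu Sh_{\widehat V}(Z)$. For large $n$, $w_nA$ is a sheaf near
$\pi(Z)$ with $mw_nA\simeq A$. Extending it by zero shows that $m$ is
essentially surjective. Likewise, a morphism $a:m\sF\to m\sG$ is for large $n$
the image of
\[
\sF\longleftarrow W_n\sF\xrightarrow{\ w_na\ }W_n\sG\longrightarrow\sG.
\]
Here we extend the middle terms by zero from a neighbourhood of $\pi(Z)$, and
the left arrow is invertible in $\cQ(Z)$ by (b) and compactness. So $m$ is full
on homotopy categories.

Finally, $m$ is exact and detects zero objects, so it detects isomorphisms.
Suppose $v:\sF\to\sG$ has $m(v)=0$. Then $\sG\to\mathrm{Cone}(v)$ acquires a
retraction after applying $m$. Lifting the retraction shows that
$\sG\to\mathrm{Cone}(v)$ is already a split monomorphism, so $v=0$.
\end{proof}

\subsection{Limits of Hamiltonian isotopies}\label{sec:limit}
Let $g_u$, $u>-1$, be a smooth family of functions on $Y$, supported in one
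compact set, with
\[
|g_u|\le Be^{-u}
\]
for some constant $B>0$. Let $\psi_u$ be the contact isotopy of $V$ that they
generate, with $\psi_0=\id$. For a closed set $K$ put
\[
K^\pm=\bigcap_{n}\overline{\bigcup_{u\ge n}\psi_u^{\pm1}(K)}.
\]
Call a compact set $Z\subset V$ \emph{trapped} if it has a basis of open
neighbourhoods preserved by all $\psi_u$.

\begin{proposition}\label{limit}
There are mutually inverse autoequivalences $\Theta^\pm$ of $Sh(N)$ which
descend to $\cQ(Z)$ for every trapped $Z$. For every closed $K\subset V$, they
send $\mu Sh_K(Z)$ into $\mu Sh_{K^\pm}(Z)$.
\end{proposition}

\begin{proof}
Multiply $g_u$ by a cut-off function of $|y|^2+|\eta|^2$ which has small support
and equals $1$ near $0$. This gives functions on $T^*N_0$ with the same bound,
supported in one compact set. Their contact isotopy equals $\psi_u\times\id$ on
a fixed neighbourhood of $V$, and we again call it $\psi_u$. It preserves the
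contact form, so the Hamiltonian $-g_u\circ\psi_u$ of $\psi_u^{-1}$ satisfies
the same bound.

Choose $\chi\ge0$ in $C_c^\infty(T^*N_0)$ equal to $1$ near these supports. Its
contact flow $R_a$ commutes with $\psi_u$. Put $\delta(u)=Be^{-u}$ and
$\rho_u^\pm=R_{-\delta(u)}\psi_u^{\pm1}$. The Hamiltonian of $\rho_u^\pm$ is
$Be^{-u}\chi$ plus that of $\psi_u^{\pm1}$, so it is nonnegative. Define
\[
\Theta^\pm\sF=\colim_{n\in\mathbb N}\rho_n^\pm\sF.
\]

The family $\rho_v^-\rho_u^+$ is nonnegative in both parameters, so the sheaves
$\rho_l^-\rho_n^+\sF$ form a diagram indexed by $\mathbb N^2$. Each $\rho_l^-$
preserves colimits, so the colimit of this diagram is $\Theta^-\Theta^+\sF$.
The diagonal is cofinal, and \eqref{continuity} gives
\[
\Theta^-\Theta^+\sF\simeq\colim_nR_{-2\delta(n)}\sF\simeq\sF,
\]
naturally in $\sF$. In the same way $\Theta^+\Theta^-\simeq\id$.

For every $n_0$, the set $SS^\infty(\Theta^\pm\sF)$ lies in the closure of
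$\bigcup_{n\ge n_0}\rho_n^\pm SS^\infty(\sF)$. Since $R_{-\delta(n)}\to\id$
uniformly, it lies in $SS^\infty(\sF)^\pm$. Let $\Omega$ be the product of a
small invariant neighbourhood of $Z$ in $V$ with a small ball in $T^*\R^k$.
This set is invariant, so
\begin{equation}\label{estimate}
SS^\infty(\sF)\cap\Omega\subset K\times\R^k
\quad\Longrightarrow\quad
SS^\infty(\Theta^\pm\sF)\cap\Omega\subset K^\pm\times\R^k.
\end{equation}
The cases $K=V$ and $K=\varnothing$ show that $\Theta^\pm$ descend to $\cQ(Z)$.
The general case, with Proposition \ref{represent}, gives the last assertion.
\end{proof}

\subsection{Changing the Liouville form}\label{sec:change}
Let $X$ be a Liouville manifold of finite type. View
$F\in C_c^\infty(X\times\R^d)$ as a family of functions $F_s$ on $X$. Give
$X\times T^*\R^d\times\R$ the contact form $dt-\lambda-\sigma\,ds$, and let
$\varphi_F^u$ be the flow of the Hamiltonian $t-F$. It lifts the Liouville flow
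of $\lambda+\sigma\,ds-dF$, and it multiplies both $t-F$ and the contact form
by $e^u$. Explicitly, $s$ is fixed, the point $x(u)\in X$ follows the Liouville
field of $\lambda-dF_s$, and $\dot\sigma=\sigma-\partial_sF$. Set
\[
\gamma_F(x,s)=\int_0^\infty e^{-u}\,(\partial_sF)(x(u),s)\,du,\qquad x(0)=x.
\]
This function is bounded and continuous, and
$\dot\gamma_F=\gamma_F-\partial_sF$ along the flow. Hence $\varphi_F^u$
multiplies $\sigma-\gamma_F$ by $e^u$ as well. In particular it preserves the
graph
\[
\Gamma_F=\{t=F(x,s),\ \sigma=\gamma_F(x,s)\}\cong X\times\R^d.
\]
Let $\cM_F$ be $\mu Sh_{\Gamma_F}$, viewed as a sheaf of categories on
$X\times\R^d$.

Below, $S$ and $S'$ are nonempty convex open subsets of $\R^d$. Over
$X\times S$, the sheaf $\cM_F$ depends only on $F|_{X\times S}$, so we will not
mention cut-offs in $s$. By Theorem \ref{musheaf}(2) we have:
\begin{enumerate}
\item[$(*)$] If $\partial_sF$ and $\gamma_F$ vanish on an open set $U\times S$,
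then $\cM_F|_{U\times S}$ is pulled back from $U$. Its sections over $U\times S$
are therefore the constant families of microsheaves on the graph of $F_s|_U$.
\end{enumerate}
For example, if $F_s=f$ for all $s\in S$, then $\cM_F(X\times S)=\cM(f)$.

\begin{proposition}\label{constant}
For $S'\subset S$, the restriction $\cM_F(X\times S)\to\cM_F(X\times S')$ is an
equivalence.
\end{proposition}

\begin{proof}
For $F=0$ this follows from $(*)$. We reduce to that case.

(1) Let $\psi_u=\varphi_0^{-u}\varphi_F^u$. The generators of $\varphi_F$ and
$\varphi_0$ differ by the vector field with Hamiltonian $-F$, and the velocity
of $\psi_u$ is the image of that field under $\varphi_0^{-u}$. So $\psi_u$ has
Hamiltonian
\[
g_u=-e^{-u}\,F\circ\varphi_0^u.
\]
This is a function of $(x,s)$ alone, supported for $u>-1$ in one compact subset
of $X\times\R^d$. If $B$ bounds $|F|$ and $|\gamma_F|$, then $|g_u|\le Be^{-u}$
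and
\begin{equation}\label{converge}
\begin{aligned}
\psi_u(\Gamma_F)&=\varphi_0^{-u}(\Gamma_F)\subset\{|t|,\,|\sigma|\le Be^{-u}\},\\
\psi_u^{-1}(\Gamma_0)&=\varphi_F^{-u}(\Gamma_0)
 \subset\{|t-F|,\,|\sigma-\gamma_F|\le Be^{-u}\}.
\end{aligned}
\end{equation}
Thus $\Gamma_F^+\subset\Gamma_0$ and $\Gamma_0^-\subset\Gamma_F$.

(2) We make the $\sigma$ and $t$ directions compact. With $t'=t-\sigma\cdot s$,
the contact form is $dt'-(\lambda-s\,d\sigma)$. Take $\sigma$ modulo
$\mathbb Z^d$ and $t'$ modulo $\mathbb Z$. The isotopy descends to the quotient
$X\times\R^d\times T^d\times S^1$. The graphs $\Gamma_F$ and $\Gamma_0$ embed
in it, so $\cM_F$ and $\cM_0$ are unchanged. By \eqref{converge}, the two
inclusions of step (1) persist.

(3) Let $p:P\to X$ be a principal bundle, with compact group $G$ and connection
$\vartheta$, such that $p^*TX$ is trivial as a complex bundle. Write
$\cM_F^P(S)$ for the sections over $P\times S$ of the pullback of $\cM_F$. We
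prove the proposition for $\cM_F^P$.

The fibrewise cotangent bundle $P\times\mathfrak g^*$ carries the form
$p^*\lambda+\langle\nu,\vartheta\rangle$, where $\nu\in\mathfrak g^*$. A
tubular neighbourhood $Y_P$ of $\{\nu=0\}$ is exact symplectic, with trivial
tangent bundle. Put $Y=Y_P\times\R^d\times T^d$. Pull $g_u$ back to $Y$ and
multiply it by a $G$-invariant cut-off function of $\nu$, equal to $1$ near
$0$. The resulting isotopy preserves $s$ and the moment map $\nu$. On
$\{\nu=0\}$ it covers $\psi_u$. Consequently the sets
\[
Z=\{\nu=0,\ x\in X',\ s\in C\}\subset Y\times S^1
\]
are trapped, where $X'\subset X$ is a large Liouville domain and $C\subset S$
is compact. By Theorem \ref{musheaf}(2), $\cM_F^P(S)$ is the limit of the
categories $\mu Sh_{p^{-1}\Gamma_F}(Z)$ over these $Z$. So Proposition
\ref{limit} gives mutually inverse functors
\begin{equation}\label{trivialize}
\Theta^+:\ \cM_F^P(S)\rightleftarrows\cM_0^P(S)\ :\Theta^-.
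\end{equation}
They commute with restriction in $S$, since they all come from one pair of
functors on $Sh(N)$. By $(*)$, restriction is an equivalence for $\cM_0^P$.
Hence it is one for $\cM_F^P$.

(4) Now let $P$ be the unitary frame bundle of $X$. Step (3) applies to every
fibre power $P_n=P\times_X\dots\times_XP$. Since $P\to X$ has local sections,
descent gives $\cM_F(X\times S)=\lim_{[n]\in\Delta}\cM_F^{P_n}(S)$, naturally
in $S$. A limit of equivalences is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
Choose a \emph{path} from $f$ to $f'$, that is, a family $F$ with $d=1$ such
that $F_s=f$ on an interval $S_0\ni0$ and $F_s=f'$ on an interval $S_1\ni1$.
For an interval $S\supset S_0\cup S_1$, define $\Pi_{f',f}$ by
\[
\cM(f)=\cM_F(X\times S_0)\xleftarrow{\ \sim\ }\cM_F(X\times S)
\xrightarrow{\ \sim\ }\cM_F(X\times S_1)=\cM(f').
\]
Following one path by another composes these functors, so it remains to see
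that they do not depend on the path. Join two paths by a linear homotopy,
reparametrized to be constant near its ends. This is a family with $d=2$ over a
neighbourhood of a square. Near each side it is independent of the normal
variable, so by Theorem \ref{musheaf}(2) the sections there are those for the
corresponding path. By Proposition \ref{constant}, all restrictions among
convex neighbourhoods of the square, its sides and its corners are
equivalences. Two of the sides are constant paths, so the other two define
isomorphic functors.
\end{proof}

\subsection{Construction of the cobordism functor}\label{sec:functor}
Let $X$ and $L$ be as in Theorem \ref{main}. Call $f\in C_c^\infty(X)$
\emph{adapted} to $L$ if it is constant near $\fc_X$ and $df|_L=\lambda|_L$. To
obtain such a function, normalize the primitive of $L$ to vanish on the
positive end and extend it to $X$.

Let $K_L\subset X\times\R$ be the graph of $f$ over $\fc_X\cup L$. Near $\fc_X$
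it is a translate of $\fc_{X,\Lambda_-}$, and away from $\fc_X$ it is a smooth
Legendrian lift of $L$. So $K_L$ is tame, and the sheaf property for this cover
gives
\begin{equation}\label{glue}
\cC(L):=\mu Sh_{K_L}(K_L)\simeq\cC(\Lambda_-)\times_{Loc(\Lambda_-)}Loc(L).
\end{equation}
Both $\cC(L)\subset\cM(f)$ and $\cC(\Lambda_+)\subset\cM(0)$ are full
subcategories.

\begin{proposition}\label{functor}
The equivalence $\Pi_{0,f}$ restricts to a fully faithful functor
$\Phi_L:\cC(L)\to\cC(\Lambda_+)$. This functor commutes with the restrictions
to $Loc(\Lambda_+)$ at the positive end, and it preserves limits and colimits.
\end{proposition}

\begin{proof}
Use a path $F_s=b(s)f$, where $b=1$ on $S_0$ and $b=0$ on $S_1$. Let $P$ be the
frame bundle. By \eqref{trivialize}, after pullback to $P$ the functor
$\Pi_{0,f}$ becomes
\begin{equation}\label{factor}
\cM_F^P(S_0)\xrightarrow{\ \Theta^+\ }\cM_0^P(S_0)=\cM_0^P(S_1)
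\xrightarrow{\ \Theta^-\ }\cM_F^P(S_1).
\end{equation}
The Liouville field of $\lambda-df$ is tangent to $L$, and near $\fc_X$ it
agrees with that of $\lambda$. So over $S_0$ the flow $\varphi_F$ preserves the
constant family $K_L$. Hence $\psi_u(K_L)=\varphi_0^{-u}(K_L)$, and
$K_L^+\subset\fc_{X,\Lambda_+}\times\{0\}$. Over $S_1$ the isotopy $\psi_u$ is
the identity, so $\Theta^\pm$ restrict to autoequivalences of the subcategory
supported over $\fc_{X,\Lambda_+}$. Proposition \ref{limit} now shows that
$\Pi_{0,f}$ sends $\cC(L)$ into $\cC(\Lambda_+)$. Being the restriction of an
equivalence, $\Phi_L$ is fully faithful.

Outside a large Liouville domain, $F$ and $\gamma_F$ vanish. By $(*)$ every
section of $\cM_F$ is constant in $s$ there. This is the compatibility with
restriction to $Loc(\Lambda_+)$.

Since $\Phi_L$ is exact, it remains to treat sums and products. Any family
$(A_i)_{i\in I}$ is a retract of the constant family with value
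$\bigoplus_jA_j$, and a retract of an isomorphism is an isomorphism. So it is
enough to show that $\Phi_L$ preserves $A^{\oplus I}$ and $A^I$ for a single
object $A$. By Theorem \ref{tame} we may check this on microstalks, hence after
pullback to $P$. There only the first arrow of \eqref{factor} needs attention.

The supports in question are cylindrical at infinity and constant in $s$, so
the categories are unchanged if we restrict to one large trapped set $Z$ over
$s=0$. By Proposition \ref{represent}, the pullback of $A$ is represented by a
sheaf $\sF$. On some invariant neighbourhood $\Omega$ of $Z$, its singular
support lies in the thickened pullback of $K_L$. By \eqref{estimate}, that of
$\Theta^+\sF$ lies in the thickened pullback of $\fc_{X,\Lambda_+}$. Both sets
are tame, so $m$ preserves sums and products of copies of either sheaf. The
autoequivalence $\Theta^+$ of $Sh(N)$ preserves them too, and the claim
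follows.
\end{proof}

\subsection{Invariance and concatenation}\label{sec:concat}
Concatenation involves translating cobordisms in $r$, so we first check that
this does not affect the functor.

\begin{proposition}[Invariance]\label{invariance}
Let $L^s$, $s\in[0,1]$, be an isotopy of exact cobordisms from $\Lambda_-$ to
$\Lambda_+$, cylindrical outside a fixed compact set, with a smooth family of
adapted functions $F_s$. Then $\Phi_{L^0}\simeq\Phi_{L^1}$ under the induced
identification $Loc(L^0)\simeq Loc(L^1)$. In particular, $\Phi_L$ is
independent of the adapted function and is unchanged by translating $L$.
\end{proposition}

\begin{proof}
Reparametrize so that the family is constant near the ends. Let $K$ be the
Legendrian movie of the sets $K_{L^s}$. Near $\fc_X$, where $F_s$ is a constant
$a(s)$, it is the constant family $\fc_{X,\Lambda_-}$ shifted by
$(t,\sigma)=(a(s),a'(s))$. Elsewhere it is a smooth Legendrian on which the
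Hamiltonian $t-F$ vanishes. So $\varphi_F^u$ preserves $K$. The function
$\sigma-\gamma_F$ is bounded on $K$ and is multiplied by $e^u$ under the flow,
so it vanishes on $K$. That is, $K\subset\Gamma_F$.

As in \eqref{glue}, the microsheaves on $K$ form the category
$\cC(\Lambda_-)\times_{Loc(\Lambda_-)}Loc(L^0\times S)$. Restricting to the two
ends shows that $\Pi_{F_1,F_0}$ induces the stated identification
$\cC(L^0)\simeq\cC(L^1)$. Now use
$\Pi_{0,F_0}\simeq\Pi_{0,F_1}\circ\Pi_{F_1,F_0}$. For the last assertion, note
that the functions adapted to $L$ form a convex set, and that translations form
an isotopy.
\end{proof}

\begin{proposition}[Concatenation]\label{concat}
Let $L_0$ go from $\Lambda_0$ to $\Lambda_1$ and $L_1$ from $\Lambda_1$ to
$\Lambda_2$. Then $\Phi_{L_0\cup L_1}\simeq\Phi_{L_1}\circ(\Phi_{L_0}\times\id)$
as functors on
\[
\cC(L_0\cup L_1)\simeq\cC(L_0)\times_{Loc(\Lambda_1)}Loc(L_1).
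\]
\end{proposition}

\begin{proof}
The functor $\Phi_{L_0}\times\id$ is defined because $\Phi_{L_0}$ commutes with
restriction to $Loc(\Lambda_1)$. Put $r=-\infty$ on $\fc_X$. After translating,
we may choose adapted functions so that $L_0$ is cylindrical and $f_0=0$ on
$\{r>-2\}$, while $L_1$ is cylindrical and $f_1$ is constant on $\{r<2\}$. Then
$f_0+f_1$ is adapted to $L_0\cup L_1$. By Theorem \ref{change}, it suffices to
show that $\Pi_{f_1,f_0+f_1}$ restricts to $\Phi_{L_0}\times\id$.

Compare the paths $F_s=b(s)f_0+f_1$ and $F'_s=b(s)f_0$ on the cover
$U_-=\{r<1\}$, $U_+=\{r>-1\}$. Their Liouville fields agree on $U_-$. Forward
trajectories of either field never leave $U_+$, and
$\partial_sF=\partial_sF'$ vanishes there. Hence $\gamma_F=\gamma_{F'}$, and
both vanish on $U_+$. So over $U_-$ the graph $\Gamma_F$ is a translate of
$\Gamma_{F'}$ in $t$, and over $U_+$ both families satisfy $(*)$.

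Given $(A,\ell)\in\cC(L_0)\times_{Loc(\Lambda_1)}Loc(L_1)$, extend $A$ to its
unique section of $\cM_{F'}$ over $X\times S$. Restrict this section to
$U_-\times S$. It is constant in $s$ over $U_-\cap U_+$, so it glues to the
constant family $\ell$ on $U_+\times S$. We obtain, functorially, a section of
$\cM_F$ which equals $(A,\ell)$ over $S_0$ and $(\Phi_{L_0}A,\ell)$ over $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{functor}, $\Phi_L:\cC(L)\to\cC(\Lambda_+)$ is a fully
faithful functor between compactly generated categories which preserves limits
and colimits. It therefore has a left adjoint $\Phi_L^*$, and $\Phi_L^*$
preserves compact objects. The identity
$Hom(A',\Phi_LA)\simeq Hom(\Phi_L^*A',A)$ then shows that $\Phi_L$ preserves
proper objects.

The restrictions in \eqref{glue} preserve limits and colimits. So this fibre
product is also the pushout of compactly generated categories along their left
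adjoints \cite[Sections 5.5.3 and 5.5.7]{HTT}. Taking compact objects, and then
exact functors to $\mathrm{Perf}(\Bbbk)$, gives
\[
\cC^c(L)\simeq\cC^c(\Lambda_-)\otimes_{Loc^c(\Lambda_-)}Loc^c(L),\qquad
\cC^b(L)\simeq\cC^b(\Lambda_-)\times_{Loc^b(\Lambda_-)}Loc^b(L).
\]
This produces the two functors of the theorem. The concatenation formula for
$\Phi$ is Proposition \ref{concat}, and the one for $\Phi^*$ follows by taking
left adjoints. Finally, for $X=T^*M$ with its fibre polarization,
$\cC(\Lambda)\simeq Sh_\Lambda(M)$ \cite[Remark 3.18]{Nad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHV} M.-C.~Arnaud, V.~Humili\`ere and C.~Viterbo,
\emph{Higher dimensional Birkhoff attractors}, preprint, 2024.

\bibitem{AI} T.~Asano and Y.~Ike, \emph{Completeness of derived interleaving
distances and sheaf quantization of non-smooth objects}, arXiv:2201.02598.

\bibitem{CKNS} L.~C\^ot\'e, C.~Kuo, D.~Nadler and V.~Shende, \emph{The
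microlocal Riemann--Hilbert correspondence for complex contact manifolds},
arXiv:2406.16222.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse
theory of wrapped Fukaya categories}, arXiv:1809.08807.

\bibitem{Gui} S.~Guillermou, \emph{Quantization of conic Lagrangian
submanifolds of cotangent bundles}, arXiv:1212.5818.

\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf
quantization of Hamiltonian isotopies and applications to nondisplaceability
problems}, Duke Math. J. \textbf{161} (2012), 201--245.

\bibitem{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of
sheaves is $\gamma$-coisotropic}, arXiv:2203.12977.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{KSIW} M.~Kashiwara, P.~Schapira, F.~Ivorra and I.~Waschkies,
\emph{Microlocalization of ind-sheaves}, arXiv:math/0407371.

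\bibitem{Kuo} C.~Kuo, \emph{Wrapped sheaves}, arXiv:2102.06791.

\bibitem{KL} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor
from microlocalization}, arXiv:2210.06643.

\bibitem{Li1} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf
theory I}, arXiv:2108.10914.

\bibitem{Li2} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf
theory II}, arXiv:2308.05089.

\bibitem{LNS} W.~Li, D.~Nadler and V.~Shende, \emph{Microsheaf composition of
Lagrangian correspondences}, arXiv:2511.19814.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
Princeton University Press, 2009.

\bibitem{Nad} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants},
arXiv:1604.00114.

\bibitem{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein
symplectic manifolds}, arXiv:2007.10154.

\bibitem{NS2} D.~Nadler and V.~Shende, \emph{Invariance of microsheaves on
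stable Higgs bundles}, arXiv:2301.01342.

\bibitem{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf
theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci.
\textbf{54} (2018).

\bibitem{She} V.~Shende, \emph{Microlocal category for Weinstein manifolds via
the h-principle}, Publ. Res. Inst. Math. Sci. \textbf{57} (2021).

\end{thebibliography}

\end{document}
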